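\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cl}{Claim}
\newtheorem{defn}{Definition}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Tr}{Tr}

\title{The Width of the Arctic Circle for Groves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Petersen and Speyer proved that the edge probabilities of a large random grove become deterministic outside the inscribed circle. We determine the thinnest concentric annulus that contains the entire frozen boundary. If the circle has radius $n/2$, the temperate zone reaches a distance $(\frac14+o(1))n^{1/3}(\log n)^{2/3}$ beyond it, and this distance obeys a Gumbel law with explicit centering. The frozen regions reach a distance $(1+o(1))(n\log n)^{1/3}$ inside it.
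\end{abstract}

\maketitle

\section{Introduction}

Groves are spanning forests of a triangle, introduced by Carroll and Speyer \cite{CS} to index the Laurent monomials produced by the cube recurrence. Like a random domino tiling of an Aztec diamond \cite{JPS}, a random grove is rigid in its corners and disordered in the middle. The weak arctic circle theorem of Petersen and Speyer \cite{PS} says that at each fixed rescaled point outside the inscribed circle, the probability of an edge in the wrong direction tends to zero.

Baryshnikov and Pemantle \cite{BP} later found the edge probabilities inside the circle. Kenyon \cite{K2} developed a theory of limit shapes for such forests, and George \cite{G} computed arctic curves for periodic weights. These results concern the macroscopic scale. For the Aztec diamond, Johansson \cite{J} showed that near one point the frozen boundary fluctuates on the scale $n^{1/3}$ like the Airy process.

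Here we ask for the exact error in the arctic circle theorem for groves: how far does the frozen boundary stray from the circle at its worst point? Scale a grove of order $n+1$ so that the circle has radius $n/2$. Let $R^+$ be the largest distance from the center to an unfrozen triangle, and $R^-$ the smallest distance to a frozen one. Theorem \ref{thm:main} shows that, in probability,
\[R^+=\frac n2+\Big(\frac14+o(1)\Big)n^{1/3}(\log n)^{2/3},\qquad R^-=\frac n2-(1+o(1))(n\log n)^{1/3}.\]
It also gives the limit law of $R^+$ and an error term for $R^-$. No part of the boundary is excluded, not even the neighborhoods of the points of tangency.

The leading constants agree with what the results of Basu and Bhattacharjee \cite{BB} on extremes of the Airy$_2$ process suggest. A Gumbel law for the maximum of the Airy$_1$ process is due to Chen and Pu \cite{CP}. A local scaling limit would not suffice for us, since we must control about $n^{1/3}$ events, each of probability about $n^{-1/3}$.

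Several ideas in the proof are borrowed. That groves are counted by a Pfaffian is due to Kenyon and Wilson \cite{KW}. We invert the relevant matrix by adapting Kenyon's residue formula for isoradial graphs \cite{K1}. We write gap probabilities through the hitting weights of a single path, in the spirit of \cite{BCR}. The division of the boundary into short windows follows Pickands \cite{P}.

\subsection{Groves and grove shuffling}

We reflect the coordinates of \cite{PS} to make them nonnegative. Write $v=(x,y,z)=(v_1,v_2,v_3)$ and $|v|=x+y+z$, read indices modulo 3, and put
\[\alpha=1/\sqrt3,\qquad p_\kappa=e^{2\pi\ii\kappa/3},\qquad \zeta(v)=xp_1+yp_2+zp_3 .\]
The \emph{base} of a unit cube or square face is its smallest corner, and its \emph{height} is the third coordinate of the base. Cubes are named by their bases. The face with base $u$ spanned by $\be_\kappa,\be_{\kappa+1}$ has a \emph{long} diagonal from $u+\be_\kappa$ to $u+\be_{\kappa+1}$ and a \emph{short} diagonal from $u$ to $u+\be_\kappa+\be_{\kappa+1}$. For a face $e$, let $D_e$ and $D'_e$ denote the increments of a function along these two diagonals.

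Let $\pi$ be a finite order ideal of cubes in the positive octant. The faces of $\partial\pi$ that are not in a coordinate plane form a disc $\Sigma$, which has one side in each coordinate plane. Label a boundary vertex of $\Sigma$ by $(\kappa,j)$, where $v_\kappa$ is its largest coordinate and $j$ is the difference of its two largest coordinates. The three labels with $j=0$ are identified. A \emph{grove} on $\Sigma$ is a choice of one diagonal in each face, forming a forest in which every tree meets the boundary in exactly one label class. We call a face long or short according to the chosen diagonal. The groves of order $n+1$ correspond to $\pi=\{|u|<n\}$.

In \emph{grove shuffling}, the faces in the coordinate planes are short, and each cube reads its three lower faces and writes its three upper faces.
\begin{itemize}
\item If one lower face is long, only the parallel upper face is long.
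\item If two are long, they annihilate and no upper face is long.
\item If none is long, two upper faces, chosen uniformly, are long.
\end{itemize}
Three long lower faces never occur. This assigns a random state to every face of the octant. For each $\pi$, the restriction to $\Sigma$ is a grove, and every grove occurs with probability proportional to $\alpha^{\#\text{long faces}}$; see \cite{CS} and \cite[Theorem 2.4]{G}. For $\pi=\{|u|<n\}$ this is the uniform measure \cite[Theorem 1]{PS}.

\subsection{Frozen regions}

The downward-pointing triangles of a grove of order $n+1$ correspond to the cubes $u$ with $|u|=n$. The edges of a triangle are the long diagonals of the lower faces of its cube, and the horizontal edge comes from the bottom face. We place the triangle at $\zeta(u)$, so that the inscribed circle is $|\zeta|=n/2$.

\begin{defn}
As in \cite{PS}, an edge of the grove is \emph{frozen} if no further shuffling can annihilate it. A triangle is frozen if it has a frozen edge. We let $R^+$ be the largest $|\zeta|$ of an unfrozen triangle and $R^-$ the smallest $|\zeta|$ of a frozen one.
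\end{defn}

Let $\lambda$ be a Young diagram of columns $(x,y)$. Its \emph{wall} is the vertical surface over its boundary staircase. The wall consists of \emph{strips} of width one, separated by vertical \emph{lines}. We traverse it from the plane $x=0$ to the plane $y=0$. An \emph{$A$-strip} increases $x$ and a \emph{$B$-strip} decreases $y$.

\begin{cl}\label{cl:frozen}
The columns with a frozen horizontal edge form a Young diagram. Almost surely, this diagram contains a given $\lambda\subset\{x+y\le n\}$ if and only if no cube over $\lambda$ with $|u|\ge n$ writes a long face on the wall of $\lambda$.
\end{cl}

\begin{proof}
Call a cube quiet if its bottom is its only long lower face. If the cubes over $\lambda$ with $|u|=n$ are quiet, then by induction so are all cubes above them. Their edges are then frozen, and they write no long side faces.

A cube that is not quiet has a short bottom or a short top. By induction each column receives only finitely many long side faces. So some cube at or above the given one creates a pair. This pair includes a side face, and the cube receiving it is not quiet. Repeating the argument, we reach the wall. With positive probability each of these pairs consists of both side faces, and then the disturbance reaches any prescribed column with larger coordinates. Thus a horizontal edge at $(x,y)$ is frozen exactly when the cubes with $|u|=n$ over $[0,x]\times[0,y]$ are quiet.
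\end{proof}

\section{The sharp arctic circle theorem}

\subsection{Edge probabilities}

Fix $\Sigma$, and put
\[\cE_v(w)=\prod_\kappa\Big(\frac{p_\kappa+w}{p_\kappa-w}\Big)^{v_\kappa},\qquad \psi_e(w)=\frac{D_e\cE(w)}{w},\qquad \bar\partial_e=D'_e-\ii\alpha D_e .\]
One checks that $\bar\partial_e\cE(w)=0$ for every face. Fix a face $e'$ of $\Sigma$ with center $o$. For $v\in\Sigma$, the form $\Omega_v=\cE_v(-w)\psi_{e'}(w)\,dw$ has a pole at $p_\kappa$ if $v_\kappa<o_\kappa$, a pole at $-p_\kappa$ if $v_\kappa>o_\kappa$, and no other poles. No two points of $\Sigma$ differ by a strictly positive vector, so these poles span an arc $I(v)$ of length at most $2\pi/3$.

For $\gamma$ on the unit circle, let $G_\gamma(v)$ be the sum of the residues of $\Omega_v$ that precede $\gamma$ counterclockwise in $I(v)$. Set $G_\gamma(v)=0$ if $\gamma\notin I(v)$. Define $F_\nu=(F^1_\nu,F^2_\nu,F^3_\nu)$ by
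\begin{align*}
F_\nu^\kappa(v)={}&\Res_{w=p_\kappa}\Res_{w'=p_\nu}\frac{\cE_v(w)}{w}\,\frac{w-w'}{w+w'}\,\psi_{e'}(w')\\
&+2\delta_{\kappa,\nu-1}G_{p_\nu e^{\pi\ii/6}}(v)-2\delta_{\kappa,\nu+1}G_{p_\nu e^{-\pi\ii/6}}(v).
\end{align*}
Let $\mathbb C^3_0$ be the plane of vectors with coordinate sum zero. It carries the form $\langle X,Y\rangle=X^1Y^2-X^2Y^1$.

\begin{lem}\label{lem:kernel}
There are linear maps $\bK(e,e')$ of $\mathbb C^3_0$ with
\[\bK(e,e')(\be_{\nu+1}-\be_{\nu-1})=-\tfrac{\ii\alpha}4D_eF_\nu,\qquad \langle\bK(e,e')X,Y\rangle=\langle X,\bK(e',e)Y\rangle,\]
such that for every set $S$ of faces of $\Sigma$,
\[\PP(\text{all faces of $S$ are short})^2=\det(I-\bK)_S .\]
\end{lem}

\begin{proof}
\emph{The partition function.} Call $v$ odd if $|v|$ is odd. Let $\mathcal V$ be the space of maps $T$ from the odd vertices of $\Sigma$ to $\mathbb C^3_0$ such that $T^\kappa(v)=0$ whenever $v_\kappa=0$. Each face has one diagonal with odd ends. Let $\nabla_e$ be the increment along it, and define a skew form on $\mathcal V$ by
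\[\mathfrak a(T,T')=\sum_ec_e\langle\nabla_eT,\nabla_eT'\rangle .\]

Expand $\operatorname{Pf}\mathfrak a$ as the Berezin integral of $\prod_e(1+c_e\nabla_eT^1\nabla_eT^2)$. Edge sets containing a cycle contribute zero. A tree on $j$ vertices gives a product of degree $2j-2$ that depends only on its vertex set. Interior, side and corner vertices carry two, one and zero variables. So the boundary vertices of each tree must be either one corner or two side vertices $v,v'$. In the second case, integrating out the interior vertices leaves $\langle T(v),T(v')\rangle$ up to a fixed sign. This vanishes if $v,v'$ are on the same side.

There is only one noncrossing pairing of the odd side vertices with no pair on a single side, and it is given by the labels. Hence all surviving forests have the same nonzero coefficient. By planar duality they are exactly the odd halves of groves. Take $c_e=\alpha$ if the odd diagonal of $e$ is long and $c_e=1/\alpha$ if it is short. Then $\operatorname{Pf}\mathfrak a$ is a nonzero multiple of our partition function.

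Let $\mathcal K(e,e')X=c_e\nabla_eT_0$, where $T_0\in\mathcal V$ solves $\mathfrak a(T_0,\cdot)=\langle X,\nabla_{e'}\cdot\rangle$. Multiplying each $c_e$ by $1+t_e$ multiplies $\det\mathfrak a$ by $\det(I+t\mathcal K)$. So the determinant formula holds for the kernel that equals $\mathcal K$ in rows with a long odd diagonal and $I-\mathcal K$ in the other rows.

\emph{Properties of $F_\nu$.} Let $e\ne e'$. The poles belonging to the four vertices of $e$ lie in a closed half circle. Indeed, if $e$ and $e'$ are coplanar, one direction contributes no pole and another contributes only one. Otherwise, since the box $e-o$ contains no strictly positive or strictly negative vector, one coordinate is $\ge0$ on it and another is $\le0$. On $e$, therefore, $G_\gamma$ is a sum of residues over a fixed set of points, and $\bar\partial_eG_\gamma=0$.

The four arcs of $e'$ tile the circle. If $\gamma$ is in the arc of the base, then $G_\gamma$ is $2$ at the base and $0$ at the other three vertices, so $\bar\partial_{e'}G_\gamma=-2$. Moving $\gamma$ past a point $\pm p_\kappa$ adds the residue there, which $\bar\partial$ kills. Hence
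\[\bar\partial_eF_\nu=4\delta_{ee'}(\be_{\nu+1}-\be_{\nu-1}).\]

If $v_\kappa=0$, the double residue in $F^\kappa_\nu(v)$ vanishes. The $G$ term vanishes too, because its $\gamma$ is next to $-p_\kappa$ while $p_\kappa\in I(v)$. Finally, the residue theorem in $w$ gives
\[\sum_\kappa F^\kappa_\nu(v)=(1+(-1)^{|v|})\Res_{p_\nu}\psi_{e'},\]
since the pole at $w=-w'$ cancels the $G$ terms. So $F=F_\nu$ restricts to an element of $\mathcal V$, and its increments along diagonals lie in $\mathbb C^3_0$.

\emph{Identifying the kernel.} Extend $T\in\mathcal V$ by zero to the even vertices. Then
\[\sum_e\big(\langle D'_eF,D_eT\rangle-\langle D_eF,D'_eT\rangle\big)=0.\]
To see this, collect the terms containing $T(v)$. They telescope to zero around an interior vertex. At a vertex on side $\kappa$ they leave a pairing of two vectors whose $\kappa$th coordinates vanish.

Substituting $\bar\partial_eF=\delta_{ee'}X$ gives $\mathfrak a(F,T)=\langle m_{e'}X,\nabla_{e'}T\rangle$, where $m_e=\ii$ or $1/\alpha$ according as the odd diagonal is long or short. It follows that $m_e^{-1}\mathcal K(e,e')m_{e'}$ equals $\bK$ in rows of the first kind and $I-\bK$ in rows of the second kind. The symmetry of $\bK$ follows from the skewness of $\mathfrak a$, as $c_e/m_e^2$ is $-\alpha$ in the first case and $\alpha$ in the second.
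\end{proof}

\subsection{A generating function}

On a wall the kernel can be described by a walk. Put
\[\varphi(s)=\frac{\alpha+s}{1-\alpha s},\qquad\chi(s)=\frac{s-\alpha}{1+\alpha s},\qquad E_v(s)=\varphi(s)^x\chi(s)^ys^{-z}.\]
For a wall face $e$ with base $u$, let
\[f_e(s)=\frac{E_u(s)}{s(1\mp\alpha s)},\qquad g_e(r)=\frac1{(r\pm\alpha)E_u(r)},\]
with the upper signs in $A$-strips and the lower signs in $B$-strips.

A \emph{walk} has an integer height on each line. In crossing a strip from height $\sigma$ to height $\sigma'$ it \emph{marks} an interval of faces, possibly empty.
\begin{itemize}
\item In an $A$-strip it chooses $l\in\{\sigma-1,\sigma+1\}$ and $\sigma'\ge\max(l,\sigma)$. It marks the heights $l,l+1,\dots,\sigma'-1$.
\item In a $B$-strip it chooses $l\in\{\sigma,\sigma-2\}$ and $\sigma'\le\min(l+1,\sigma)$. It marks the heights $l,l-1,\dots,\sigma'$.
\end{itemize}
Each mark has weight $\alpha$. The two kinds of step have generating functions $\varphi$ and $1/\chi$. Summing geometric series for $\alpha<|r|,|s|<1/\alpha$, we find
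\begin{equation}\label{eq:inout}
\sum\mathrm{wt}\cdot E_{\rm start}(s)=\alpha(1+s^2)f_e(s),\qquad \sum\frac{\mathrm{wt}}{E_{\rm end}(r)}=rg_e(r).
\end{equation}
The first sum is over walks from a fixed earlier line up to and including a mark at $e$. The second is over continuations from that mark to a fixed later line. Let $P(e,e')$ be the total weight of continuations from a mark at $e$ up to and including a later mark at $e'$.

From now on every contour integral includes the factor $1/2\pi\ii$. The variables $s,s'$ run counterclockwise around $1/\alpha$, and $r,r'$ around $\alpha$. Put
\[k(r,s)=\frac{1+sr}{r-s},\qquad a(s,s')=\frac{s-s'}{1+ss'} .\]

\begin{lem}\label{lem:wall}
On a wall, $\bK$ is diagonally conjugate to the kernel
\[\alpha\iint\begin{pmatrix}f_e(s)k(r,s)g_{e'}(r)&f_e(s)a(s,s')f_{e'}(s')\\-g_e(r)a(r,r')g_{e'}(r')&g_e(r)k(r,s)f_{e'}(s)\end{pmatrix}-\begin{pmatrix}P(e',e)&0\\0&P(e,e')\end{pmatrix}.\]
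\end{lem}

\begin{proof}
In the coordinates $(X^1,X^2)$ the columns of $\bK$ are $\frac{\ii\alpha}4D_eF_2$ and $-\frac{\ii\alpha}4D_eF_1$. Substitute $w=(1+\ii s)/(1-\ii s)$. Then $p_1,p_2,p_3$ become $1/\alpha,-1/\alpha,0$, and $(w-w')/(w+w')=\ii a(s,s')$. Also $\cE_v=\epsilon_vE_v$ with $\epsilon_v=(-\ii)^{x+y}\ii^z$. With $\epsilon_e=\pm\epsilon_u$ and $s=-1/r$,
\[\psi_e\,dw=2\epsilon_ef_e(s)\,ds=-2\epsilon_e^{-1}g_e(r)\,dr .\]
This gives the double integrals, after conjugation by $\operatorname{diag}(\epsilon_e,\epsilon_e^{-1})$.

The remaining part of the lower right entry is $\frac{\ii\alpha}2D_eG_\ii$. On lines after $e'$ we have $G_\ii=0$. On lines before $e'$,
\[G_\ii(v)=2\epsilon_{e'}\epsilon_v^{-1}\oint_{|s|=1}\frac{f_{e'}(s)}{E_v(s)}\,ds .\]
After conjugation this part is therefore $-\alpha\oint(1+s^2)g_ef_{e'}\,ds$ if $e$ is in an earlier strip than $e'$. It is $-\alpha^j$ if $e$ comes $j\ge1$ places before $e'$ in the same strip, and it is zero otherwise. By \eqref{eq:inout} it equals $-P(e,e')$. The upper left entry follows from the symmetry in Lemma \ref{lem:kernel}.
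\end{proof}

For a set $S$ of wall faces, our generating function is
\[H_S(s,r)=\sum_{\text{walks that mark a face of }S}\mathrm{wt}\cdot\frac{E_{\rm start}(s)}{E_{\rm end}(r)},\qquad\alpha<|r|<|s|<1/\alpha .\]
The walks run between any two lines enclosing $S$. On $S$ we have $(I+P)^{-1}=I-P_0$, where $P_0\le P$ counts continuations with no intermediate mark in $S$. Splitting a walk at its first mark in $S$ gives
\begin{equation}\label{eq:Hhat}
\widehat H_S(s,r):=\frac{H_S(s,r)}{(1+s^2)r}=\alpha\sum_{e,e'\in S}f_e(s)\,(I-P_0)(e,e')\,g_{e'}(r).
\end{equation}
This continues $H_S$ analytically. If a circle of radius in $(\alpha,1/\alpha)$ has $r$ inside and $s$ outside, the sum over heights converges geometrically. That will always be the case below, so $S$ may extend infinitely far upward.

Since $\det(I+P)=1$ and $\det(I-XY)=\det(I-YX)$, Lemmas \ref{lem:kernel} and \ref{lem:wall} give a Fredholm determinant on the contours:
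\begin{equation}\label{eq:det}
\PP(S\text{ is short})^2=\det(I-\bH\bk),\quad \bH=\begin{pmatrix}\widehat H_S^{T}&0\\0&\widehat H_S\end{pmatrix},\quad\bk=\begin{pmatrix}k^T&a\\-a&k\end{pmatrix}.
\end{equation}

If $S$ is a union of \emph{blocks} $S_i$ in disjoint runs of strips, we may invert only the diagonal blocks of $I+P$. Then \eqref{eq:det} holds with $\bH=\bigoplus\bH_i$ and $\bk=(\bk_{ij})$. When $S_i$ precedes $S_j$, the entry $k$ of $\bk_{ij}$ acquires the \emph{$P$-term} $-(1+s^2)\delta(r-s)$, integrated over a circle about the origin. The entry $k^T$ of $\bk_{ji}$ acquires its transpose.

\subsection{Asymptotic analysis}

\begin{thm}[Sharp Arctic Circle]\label{thm:main}
Take a uniformly random grove of order $n+1$ and let $n\to\infty$.
\begin{enumerate}
\item[(i)] The random variable
\[\frac{8}{3\sqrt n}\Big(R^+-\frac n2\Big)_+^{3/2}-\frac13\log n+\frac56\log\log n-\frac12\log\frac3{2\pi}\]
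converges in law to the Gumbel distribution $g\mapsto\exp(-e^{-g})$.
\item[(ii)] There is a constant $K$ such that, with probability tending to one,
\[\Big|\frac1n\Big(\frac n2-R^-\Big)^3-\log n\Big|\le K\log\log n .\]
\end{enumerate}
\end{thm}

The theorem rests on two lemmas. Write $L=\log n$ and $q=\lceil L^3\rceil$. The constants $c,C>0$ may change from line to line and may depend on fixed parameters $\delta,M>0$.

For $v=(x,y,z)$ put $m=\min(x,y)$ and $z_\pm=(\sqrt x\pm\sqrt y)^2$. Define $s_0\in(\alpha,1/\alpha)$, $\omega$ and $\xi$ by
\[s_0-\frac1{s_0}=2\alpha\frac{\sqrt y-\sqrt x}{\sqrt y+\sqrt x},\qquad\omega^3=\frac{z_+(x+y+z_+)}{2\sqrt{xy}},\qquad\xi=\frac{z-z_+}\omega .\]
We have $4|\zeta|^2-|v|^2=3(z-z_+)(z-z_-)$. On the inscribed circle, $54xyz=n^3\cos^2(3\theta/2)$, where $\theta=\arg\zeta$.

Suppose that $|v|=n$, that $z$ is the largest coordinate, and that $|\zeta|=n/2+\rho$ with $|\rho|\le n^{1/3}L$. By these identities $\xi$ has the sign of $\rho$, and
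\begin{align}
|\xi|^3&\ge c|\rho|^3/m&&\text{if }m\ge|\rho|/20,\label{eq:side}\\
\xi^3&=\frac{4\rho^3}{n\cos^2(3\theta/2)}\big(1+O(n^{-1/2})\big)&&\text{if }m\ge\delta n.\label{eq:arc}
\end{align}
The constant in \eqref{eq:side} is absolute.

The first lemma concerns the wall of a rectangle, whose corner is the line through $v$. Let $\cH^*(v)$ be the event that all faces of height at least $z$ on this wall are short. Let $\cH(v)$ be the same event for the $q$ strips on each side of the corner. We call both sets of faces \emph{hooks}. By Claim \ref{cl:frozen}, if $x+y+z=n$ then
\begin{equation}\label{eq:sandwich}
\begin{split}
\cH^*(x+1,y+1,z)&\subset\{\text{the horizontal edge at $(x,y)$ is frozen}\}\\&\subset\cH(x+1,y+1,z+q).
\end{split}
\end{equation}
When $m\ge n^{1/4}$, these shifts change $\xi$ by $O(n^{-c})(1+|\xi|)$.

Let $F_{\rm TW}(\xi)=\det(I-K_{\rm Ai})_{L^2(\xi,\infty)}$ be the Tracy--Widom distribution \cite{TW}, and let $\lambda_0(\xi)$ be the top eigenvalue of this Airy operator. We use two facts as $\xi\to-\infty$, from \cite{DIK} and \cite{B} respectively:
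\begin{equation}\label{eq:cited}
F_{\rm TW}(\xi)\sim c|\xi|^{-1/8}e^{-|\xi|^3/12},\qquad1-\lambda_0(\xi)\sim c'|\xi|^{3/4}e^{-\frac{2\sqrt2}3|\xi|^{3/2}} .
\end{equation}

\begin{lem}\label{lem:hook}
The following hold uniformly for lattice points $v,v'$ with $n^{1/4}\le m$ and $n/10\le\max(x,y)\le n$. In (a), (c) and (d), assume that $\xi,\xi'\in[-ML^{1/3},0]$.
\begin{enumerate}
\item[(a)] Both $\cH(v)$ and $\cH^*(v)$ have probability $(1+o(1))F_{\rm TW}(\xi)$.
\item[(b)] If $1\le\xi\le L$, then $1-\PP(\cH^*(v))\le Ce^{-\xi^{3/2}}$.
\item[(c)] Suppose that $m\ge\delta n$, $\xi'\ge\xi+1/L$, and both $x'-x$ and $y-y'$ lie in $[q,n^{2/3}L^{-20}]$. Then $\PP(\cH(v)\setminus\cH(v'))\le e^{-L^2}$.
\item[(d)] Suppose that $v,v'=n(\frac16,\frac16,\frac23)+o(n)$, and both $x'-x$ and $y-y'$ exceed $tn^{2/3}$ with $t\ge L^2$. Then
\[\PP(\cH(v)\cap\cH(v'))\le n^{o(1)}\PP(\cH(v))\PP(\cH(v')).\]
If $t\ge n^{1/10}$, the factor $n^{o(1)}$ may be replaced by $1+o(1)$.
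\end{enumerate}
\end{lem}

For the second lemma let $R=n/2+\rho$ with $\rho\asymp n^{1/3}L^{2/3}$. The triangles with $|\zeta|>R$ and largest coordinate $z$ form a Young diagram $\lambda_R$. Let $S_R$ be the set of faces on its wall written by cubes with $|u|\ge n$.

A \emph{window} is the part of $S_R$ in a run of strips with $m\ge\delta n$. We evaluate $s_0,\omega,\xi$ for a window at the base $v$ of the lowest face in its middle strip. Its \emph{length} $\ell$ is $\omega$ times the decrease of $\log s_0$ across it. Thus it has $\asymp\ell n^{2/3}$ strips, and $\xi\asymp L^{2/3}$. Its \emph{mass} is
\[\mu=\frac{\ell}{4\pi\sqrt\xi}\,e^{-\frac43\xi^{3/2}} .\]
Windows in the other two corners are defined by rotating the coordinates.

\begin{lem}\label{lem:window}
Consider windows with $L^{-1/2}\le\ell\le2L^{-1/4}$.
\begin{enumerate}
\item[(a)] Uniformly, a window contains a long face with probability $(1+o(1))\mu$.
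\item[(b)] Take a family of windows in the three corners, each within angle $L^{-1/4}$ of the middle of its arc and each with $e^{-\frac43\xi^{3/2}}\le n^{-1/3}L^C$. Suppose they are separated by lengths of at least $L^{-1/2}$. Then
\[\log\PP(\text{all of them are short})=-(1+o(1))\sum\mu_i+o(1).\]
\end{enumerate}
\end{lem}

We prove the lemmas in Section \ref{sec:proofs}, and first deduce the theorem.

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Let $\rho^3=n(L+K\log L)$. We show that no horizontal edge with $|\zeta|\le n/2-\rho$ is frozen; the other directions follow by symmetry. By Claim \ref{cl:frozen} it is enough to treat the $O(n)$ triangles in this disc for which $(x,y)$ is minimal. They lie within $O(1)$ of its boundary, have $z$ largest, and have $m\ge2\rho/3$.

If $m\le\delta n$ and $\delta$ is small, then $|\xi|^3\ge40L$ by \eqref{eq:side}. Hook events increase with $z$. So \eqref{eq:sandwich}, \eqref{eq:cited} and Lemma \ref{lem:hook}(a) bound the probability for each such triangle by $n^{-2}$.

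If $m\ge\delta n$, then $|\xi|^3\ge4L+4K\log L-o(1)$ by \eqref{eq:arc}. Choose $O(n^{1/3}L^{20})$ mesh points $v'$ along the arc, with heights chosen so that $\xi'^3=-4L-2K\log L+o(1)$. We arrange that Lemma \ref{lem:hook}(c) applies to each of our hooks and some $v'$. The total probability is then at most $O(ne^{-L^2})+\sum\PP(\cH(v'))=O(L^{20-K/6})$, which tends to zero for large $K$.

Now let $\rho^3=n(L-K\log L)$. Choose $\asymp n^{1/3}L^{-5/2}$ triangles just inside the circle $|\zeta|=n/2-\rho$, with $|\theta|\le L^{-1/2}$ and spaced as in Lemma \ref{lem:hook}(d). Each has an event $\cH^*$ in \eqref{eq:sandwich}, of probability $n^{-1/3}L^{K/3+O(1)}$. For large $K$, the number $Y$ of these events that occur has $\mathbb EY\to\infty$. Since $\cH^*\subset\cH$, Lemma \ref{lem:hook}(d) gives
\[\mathbb EY^2\le(1+o(1))(\mathbb EY)^2+\big(1+n^{1/10-1/3+o(1)}\big)\mathbb EY .\]
Hence $Y>0$ with probability tending to one.
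\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Fix $g$, and define $R=n/2+\rho$ by
\[\Lambda:=\frac{8\rho^{3/2}}{3\sqrt n}=\frac L3-\frac56\log L+\frac12\log\frac3{2\pi}+g .\]
We first find the probability that $S_R$ and its two rotations are short.

Consider a boundary triangle of $\lambda_R$ with $m\le\delta n$. If $m<\rho/10$, increase that coordinate to $\lceil\rho/10\rceil$ at the expense of $z$. This keeps $|\zeta|\ge n/2+\rho/2$ and only makes freezing harder. By \eqref{eq:side}, $\xi^{3/2}\ge3L$ when $\delta$ is small. By \eqref{eq:sandwich} and Lemma \ref{lem:hook}(b), all these triangles have frozen horizontal edges with probability $1-o(1)$. Their strips of $S_R$ are then short.

Cut the rest of $S_R$ into windows whose lengths are alternately about $L^{-1/4}$ and $2L^{-1/2}$. By \eqref{eq:arc}, $\frac43\xi^{3/2}=\Lambda/\cos(3\theta/2)+o(1)$. The length element is $\asymp n^{1/3}d\theta$, and near $\theta=0$ it is $(1+o(1))\frac12(2n)^{1/3}d\theta$. By Laplace's method the total mass in the three corners is asymptotic to
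\[3\cdot\frac{(2n)^{1/3}}2\cdot\frac{e^{-\Lambda}}{4\pi(3\Lambda/4)^{1/3}}\int_{\mathbb R}e^{-9\Lambda\theta^2/8}d\theta=\frac{(n/3)^{1/3}e^{-\Lambda}}{\sqrt{2\pi}\,\Lambda^{5/6}}\longrightarrow e^{-g}.\]
The shorter windows and the windows reaching $|\theta|>L^{-1/4}$ have total mass $o(1)$, so Lemma \ref{lem:window}(a) lets us discard them. Apply Lemma \ref{lem:window}(b) to the others. By Claim \ref{cl:frozen}, the probability that every triangle with $|\zeta|>R$ is frozen toward its own corner tends to $\exp(-e^{-g})$.

This event implies $R^+\le R$. Suppose that it fails although $R^+\le R$. Outside an event of probability $o(1)$, and up to symmetry, some boundary triangle $(x,y,z)$ of $\lambda_R$ with $m\ge\delta n$ is then frozen toward the $x$-corner. By Claim \ref{cl:frozen}, so is $(\lceil\frac{x+z}2\rceil,y,\lfloor\frac{x+z}2\rfloor)$. This triangle has $|\zeta|\le n/2-cn$, which by part (ii) has probability $o(1)$.
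\end{proof}

\section{Hooks and windows}\label{sec:proofs}

\subsection{Contours}

Put $W_v(s)=E_v(s)/E_v(s_0)$, and use the local variables $U=\omega\log(s/s_0)$ and $V=\omega\log(r/s_0)$. Let $d$ be the distance from $s_0$ to $\{\alpha,1/\alpha\}$. Then $d^2\asymp m/n$ and $\omega^3\asymp n/d$. Direct calculation gives
\begin{equation}\label{eq:deriv}
\partial_s\log E_{(x,y,z_+)}(s)=\frac{z_+(s-s_0)^2(s+1/s_0)^2}{s(3-s^2)(s^2-1/3)} .
\end{equation}
For $m\ge n^{1/4}$ and $|U|\le2L^5$, it follows that
\begin{equation}\label{eq:cubic}
\log W_v=U^3/3-\xi U+O(n^{-c}).
\end{equation}

Let $h=\sqrt\xi$ if $\xi\ge1$, and $h=1$ otherwise. Let $\Gamma_v$ be the boundary of
\[\{s:|\arg(s-s_0)|\le\beta,\ |s|\ge s_0e^{h/\omega}\},\]
with $\beta$ as in the next claim. Its \emph{near part} is $|s-s_0|\le cd$ for a small $c$, and the rest is its \emph{far part}. Let $\Gamma'_v$ be the image of $\Gamma_{(y,x,z)}$ under $s\mapsto1/s$. The contours in \eqref{eq:det} can be moved to $\Gamma_v$ and $\Gamma'_v$ without meeting a singularity.

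\begin{cl}\label{cl:contour}
We can choose $\beta\in[\pi/5,\pi/3]$ so that on the near part of $\Gamma_v$,
\[\log|W_v|\le\begin{cases}C-\frac23\xi^{3/2}-c\sqrt\xi\,|U-\sqrt\xi|^2&\text{if }1\le\xi\le L,\\ C\sqrt L-c|U|^3&\text{if }-ML^{1/3}\le\xi\le0,\end{cases}\]
and on the far part $|W_v|\le(2+|s|)^{-cm}$. The same bounds hold for $1/W_v$ on $\Gamma'_v$, with $-V$ in place of $U$.
\end{cl}

\begin{proof}
On the ray $s=s_0+te^{\ii\beta}$, write $[p]=\arg(s-p)$ for $p<s_0$, and $\gamma=-\arg(\sqrt3-s)$. The function $[p]$ is increasing and convex, with values in $(0,\beta)$. Also $\gamma<\pi-\beta$, and $\gamma\ge[p]$ if $s_0-p\ge\sqrt3-s_0$. By \eqref{eq:deriv}, the $t$-derivative of $\log E_{(x,y,z_+)}$ has argument
\[\Theta=3\beta+\gamma+2[-1/s_0]-[\alpha]-[0]-[-\alpha]-[-\sqrt3].\]
We check that $\Theta$ stays in a compact subset of $(90^\circ,270^\circ)$.

For $s_0\le1$ take $\beta=60^\circ$. Then $\Theta\le180^\circ+\gamma-[\alpha]$. If $t\le\sqrt3-s_0$, then $\gamma\le60^\circ$. Otherwise $t\ge\sqrt3(s_0-\alpha)$, so $[\alpha]>38^\circ$. In both cases $\Theta<262^\circ$. Since $\gamma\ge[-\alpha]$, we also have $\Theta\ge120^\circ-([0]-[-\sqrt3])$. As $s_0+\sqrt3\le4s_0$, the last difference has tangent at most $3\sin\beta/(4+5\cos\beta)$. Hence $\Theta>98^\circ$.

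For $s_0>1$ take $\beta$ slightly below $45^\circ$. Then $\Theta<180^\circ+2\beta$, and
\[\Theta\ge2\beta+\big(\gamma-[0]\big)+\big(\beta-[\alpha]-[-\alpha]+[-1]\big).\]
Both brackets are nonnegative, the second by convexity. The second tends to $\beta$ as $t\to0$, and the first is bounded below when $t$ is bounded away from $0$. So their sum is at least a positive constant, uniformly for $\beta\in[36^\circ,45^\circ]$. Any $\beta$ close enough to $45^\circ$ therefore works.

Thus $\log|E_{(x,y,z_+)}|$ decreases along the ray at rate at least $cnt^2/((d+t)(1+t)^2)$. Integrating and adding $-\xi\re U$ gives the bounds on the rays. On the circular arc they follow from \eqref{eq:cubic}. For $\Gamma'_v$, use $E_{(x,y,z)}(1/s)=1/E_{(y,x,z)}(s)$.
\end{proof}

When $m\ge\delta n$, we need two general bounds on $H_S$. Put $J_b(s)=|E_b(s)|/E_b(|s|)$, which depends only on the line containing $b$. Since walks have positive weights,
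\begin{equation}\label{eq:pos}
|H_S(s,r)|\le\frac{J_{\rm start}(s)}{J_{\rm end}(r)}H_S(|s|,|r|),\qquad\alpha<|r|<|s|<1/\alpha .
\end{equation}
Let $|s|$ stay in a compact subset of $(\alpha,1/\alpha)$, and let $b'$ be $N$ strips after $b$. Then $J_{b'}(s)/J_b(s)$ decreases in $|\arg s|$ and lies between $e^{-CN\arg^2s}$ and $e^{-cN\arg^2s}$.

Next let $S$ lie within $Cn^{2/3}$ strips of $v$ and above height $z-Cn^{2/3}$. From \eqref{eq:Hhat} and $0\le P_0\le P$ we get
\begin{equation}\label{eq:crude}
|H_S(s,r)|\le(2+|s|+|r|^{-1})^{Cn^{2/3}}|W_v(s)/W_v(r)|.
\end{equation}
Here $s,r$ stay away from $\pm\alpha^{\pm1}$, and a radius near $s_0$ separates $|r|$ from $|s|$ with margin $1/n$. By Claim \ref{cl:contour}, this makes the far parts exponentially negligible.

\subsection{One hook}

\begin{cl}\label{cl:hook}
Let $S$ be either hook at $v$. If $\re s\ge\alpha$, $\re(1/r)\ge\alpha$ and $|r/s|\le1-1/n$, then
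\[H_S(s,r)=\frac{W_v(s)}{W_v(r)}\Big(\frac s{s-r}+O(1)\Big).\]
\end{cl}

\begin{proof}
Let the arms have $q_1,q_2\in[q,n]$ strips. Sort the walks by their height $z+j$ at the corner. Those with $j<0$ miss $S$. Those with a given $j\ge0$ have total contribution $(r/s)^jW_v(s)/W_v(r)$, and these sum to the main term.

Such a walk misses $S$ before the corner exactly when its last $\min(j,q_1)$ steps are unmarked. This gives a factor $(s/\varphi(s))^{\min(j,q_1)}$. Missing $S$ after the corner gives $(\chi(r)/r)^{\min((j-1)_+,q_2)}$ times one of the bounded factors $1$, $(1+\alpha r)^{-1}$, $\frac43(1+\alpha r)^{-2}$.

So the $j$th correction is a bounded multiple of a product of $j$ numbers from the list
\[\chi(r)/\varphi(s),\qquad r/\varphi(s),\qquad\chi(r)/s,\qquad r/s .\]
At least $\min(j-1,q)$ are of the first kind, and all but $n$ are of the last kind. Our hypotheses give $|\varphi(s)|\ge\sqrt3$ and $|\chi(r)|\le\alpha$. Hence all four numbers have modulus at most $1$, and the first has modulus at most $1/3$. The corrections sum to $O(1+3^{-q}n)$.
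\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:hook}(a) and (b)]
Use \eqref{eq:det} on $\Gamma_v$ and $\Gamma'_v$. Move the factors $|W_v(s)|^{1/2}$ and $|W_v(r)|^{-1/2}$ from $\bH$ to $\bk$. In case (b), Claims \ref{cl:contour} and \ref{cl:hook} bound both Hilbert--Schmidt norms by $Ce^{-\frac23\xi^{3/2}}$, which proves (b).

In case (a) both norms are at most $e^{C\sqrt L}$, and restricting to $|U|,|V|\le L$ changes the operators by at most $e^{-cL^3}$. On this range the $a$-entries have norm $O(n^{-c})$. By \eqref{eq:cubic}, up to errors of norm $O(n^{-c})$ and reciprocal constant factors, $\widehat H_S$ and $k$ become
\[\int_\xi^\infty e^{U^3/3-tU-V^3/3+tV}dt\qquad\text{and}\qquad\frac1{V-U}.\]
Continue the truncated contours by rays, and call the product of these two operators $\mathcal A$. It factors as $XY$ through $L^2(\xi,\infty)$, where $YX$ is the double integral for $K_{\rm Ai}$ and $\|X\|,\|Y\|\le e^{C\sqrt L}$. So $\det(I-\mathcal A)=F_{\rm TW}(\xi)$. By \eqref{eq:cited},
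\[\|(I-\mathcal A)^{-1}\|=\|I+X(I-YX)^{-1}Y\|\le e^{C\sqrt L}.\]
The other diagonal block is treated in the same way. Thus $\bH\bk$ is within $O(n^{-c})$ in trace norm of an operator with Fredholm determinant $F_{\rm TW}(\xi)^2$ and resolvent norm at most $e^{C\sqrt L}$. This proves (a), and also gives
\begin{equation}\label{eq:resolvent}
\|(I-\bH\bk)^{-1}\|\le e^{C\sqrt L}.\qedhere
\end{equation}
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:hook}(c)]
The two hooks $S,S'$ lie on one wall. The difference $H^\Delta=H_{S\cup S'}-H_S$ counts the walks that mark $S'$ but not $S$. First take real $s,r$ with $1\le U,-V\le L$.

Walks of height above $z+q$ at the first corner have $q$ unmarked steps. They contribute at most $ne^{-cq}W_v(s)/W_v(r)$. The others pass from a point $b$ of height at most $z+q$ on the first corner line to a point $b'$ of height at least $z'$ on the second. Such passages have total weight at most $E_{b'}(s_*)/E_b(s_*)$, where we take $s_*$ to be the point $U=L^5$. Summing over $b,b'$ gives at most
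\[C\omega^2\,\frac{W_v(s)}{W_{v'}(r)}\cdot\frac{W_{v'}(s_*)}{W_v(s_*)}.\]
By \eqref{eq:cubic}, the last ratio is at most $2e^{-L^4}$, and $W_v(r)/W_{v'}(r)\le e^{L^2}$. Hence $H^\Delta\le e^{-cL^3}W_v(s)/W_v(r)$.

Inequality \eqref{eq:pos} also applies to $H^\Delta$, and extends this bound to the contours for $|U|,|V|\le L$. On the rest of the near parts, use \eqref{eq:pos} with $H^\Delta\le H_{S'}$ and Claim \ref{cl:hook}. This loses at most a factor $n^Ce^{L(|U|+|V|)+|U|^2+|V|^2}$, which the cubic decay absorbs. On the far parts use \eqref{eq:crude}.

So adding $S'$ changes $\bH\bk$ by at most $e^{-cL^3}$ in trace norm. By \eqref{eq:resolvent}, it changes the determinant by a factor $1+O(e^{-cL^3})$.
\end{proof}

\subsection{One window}

For a window, let $\mathcal B$ be the set of bases of the lowest faces in its strips. For a hook, let $\mathcal B=\{v\}$.

\begin{cl}\label{cl:hit}
Take a window as in Lemma \ref{lem:window}. For real $s,r$ near $s_0$ with $U-V\ge1/L$,
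\begin{equation}\label{eq:real}
H_S(s,r)\le L^C\omega(1+|U|)\max_{b\in\mathcal B}\frac{W_b(s)}{W_b(r)} .
\end{equation}
For complex $U,V$ within $L^{-1/8}$ of $\sqrt\xi$ and $-\sqrt\xi$,
\begin{equation}\label{eq:flux}
H_S(s,r)=(1+o(1))\,2\ell\sqrt\xi\,\omega\,W_v(s)/W_v(r).
\end{equation}
\end{cl}

\begin{proof}
Multiply the weight of each step by $s^{\sigma'-\sigma}$ and normalize. This gives a random walk with independent steps. Stopping at the first marked face $e\in S$, and using \eqref{eq:inout}, we get
\[H_S(s,r)=\sum_{\sigma\in\mathbb Z}\mathbb E_\sigma\Big[\frac{rg_e(r)}{sg_e(s)};\ S\text{ is marked}\Big],\]
where $\sigma$ is the starting height. If $e$ lies $j$ units above $b\in\mathcal B$, the ratio equals
\[(1+O(s-r))\,(r/s)^j\,W_b(s)/W_b(r).\]

Couple all starting heights by translation, and measure the heights of marks relative to $\mathcal B$. The values of $\sigma$ for which the very first mark is in $S$ contribute $1/(1-r/s)$ to $\sum_\sigma(r/s)^j$. There are exactly $Z$ other values for which $S$ is marked, where $Z$ is the height of the highest mark minus that of the first. For these values, $j$ is at most the largest jump between consecutive marks.

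The steps have exponential tails, and each strip is marked with probability at least $c$. So all these jumps are at most $L^2$, except with superpolynomially small probability. By Doob's inequality, $\mathbb EZ$ equals the largest mean displacement relative to $\mathcal B$, up to $O(\sqrt\ell\,\omega)$. The mean displacement from $b$ to $b'$ is $s\partial_s\log(W_{b'}/W_b)=O(\ell\omega(1+|U|))$. This proves \eqref{eq:real}.

For $b\in\mathcal B$ and $|U|\le L$, formula \eqref{eq:cubic} gives
\begin{equation}\label{eq:shift}
\log(W_b/W_v)=\eta(U^2-\xi)+\eta^2U+\eta^3/3+O(n^{-c}).
\end{equation}
Here $\eta$ is the signed length from $v$ to $b$, and the error bound also holds for derivatives. Take real $U,V$ within $L^{-1/12}$ of $\pm\sqrt\xi$. Then $\mathbb EZ\sim2\ell\sqrt\xi\,\omega$. Indeed, this quantity dominates $\sqrt\ell\,\omega$, and it also dominates $1/(1-r/s)$, because $\ell\xi\to\infty$.

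By \eqref{eq:shift}, the function $H_SW_v(r)/(2\ell\sqrt\xi\,\omega W_v(s))$ is bounded on this range. At the center it tends to $1$, because $\ell^2\sqrt\xi\to0$. By \eqref{eq:pos} it is bounded on the complex polydisc of radius $L^{-1/12}$. Cauchy's estimate now gives \eqref{eq:flux}.
\end{proof}

The bound \eqref{eq:real} also holds for hooks, by Claim \ref{cl:hook}. From now on a block is a window or a hook with arms $q$. By \eqref{eq:pos} and \eqref{eq:real},
\begin{equation}\label{eq:major}
|H_S(s,r)|\le L^C\omega\,\Phi(s)\Psi(r),
\end{equation}
where
\[\Phi(s)=(1+|\re U|)J_{\rm start}(s)\max_{b\in\mathcal B}W_b(|s|),\qquad\Psi(r)=\frac{\max_{b\in\mathcal B}W_b(|r|)^{-1}}{J_{\rm end}(r)} .\]
These formulas apply on the near parts and on circles of radius close to $s_0$. Elsewhere we define the \emph{majorants} $\Phi,\Psi$ by the two factors of \eqref{eq:crude}, with a larger $C$.

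On $\Gamma_v$ and $\Gamma'_v$ the majorants obey the bounds of Claim \ref{cl:contour}, up to a factor $L^C$. This is clear for hooks. For windows, \eqref{eq:shift} and the estimate $\partial_U^2\log(W_b/W_v)=O(\ell)$ show that the exponent changes by
\[O\big(1+\ell\sqrt\xi\,|U-\sqrt\xi|+\ell|U-\sqrt\xi|^2\big),\]
which the Gaussian term absorbs.

In particular, for a window the range of \eqref{eq:flux} carries all but a fraction $o(1)$ of $\iint\widehat H_Sk$. Laplace's method gives
\begin{equation}\label{eq:trace}
\tfrac12\Tr\bH\bk=\iint\widehat H_Sk\sim2\ell\sqrt\xi\cdot\frac{e^{-\frac43\xi^{3/2}}}{2\sqrt\xi}\cdot\frac1{(2\pi)^2}\cdot\frac\pi{\sqrt\xi}=\mu .
\end{equation}

\subsection{Several blocks}

Take several windows, or two hooks, within angle $o(1)$ of the middles of their arcs. Give each block its own contours. Blocks in different corners lie on a common surface $\Sigma$: add to $\{|u|<n\}$ long columns over $\lambda_R$ and over its two rotations. In the corner where $v_\iota$ is largest we use the coordinates $(X^{\iota+1},X^{\iota+2})$ on $\mathbb C^3_0$. The proof below shows that the block form of \eqref{eq:det} persists.

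Define the \emph{size} of a term of $\bk_{ij}$ to be $L^C\omega$ times its absolute integral against the majorants of $S_i$ and $S_j$. By \eqref{eq:major}, each cyclic integral in $\Tr(\bH\bk)^N$ is bounded by the product of the sizes of its $N$ terms.

Let $t_{ij}$ be the length of wall between two blocks in the same corner, with $t_{ii}=0$. Put $p=\max_ie^{-\frac43\xi_i^{3/2}}$ for windows and $p=e^{C\sqrt L}$ for hooks.

\begin{cl}\label{cl:couple}
Assume $t_{ij}\ge L^{-1/2}$ for distinct windows and $t_{ij}\ge cL^2$ for distinct hooks. Within one corner, the terms of $\bk_{ij}$ can be arranged to have size at most $L^Cp(1+t_{ij})^{-1/2}$. The only exception is a $P$-term of size at most $L^Ce^{-c\xi t_{ij}}$, for windows with $t_{ij}\le3\sqrt\xi$. Between different corners the sizes are at most $L^Cp\,n^{-1/3}$.
\end{cl}

\begin{proof}
After negligible changes, any two of the circular arcs have radii differing by at least $n^{-3}$. The singularity of $k$ is then integrable at the cost of a factor $O(L)$. The majorants have Gaussian decay, so all double integrals in one corner have size at most $L^Cp/(1+t_{ij})$.

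Let $S_i$ precede $S_j$, so that $S_i$ has the larger $s_0$. In the upper half plane the modulus increases with the argument along $\Gamma_j$ and decreases along $\Gamma'_i$. So these contours either are disjoint or cross in one pair of conjugate points. The contours $\Gamma_i$ and $\Gamma'_j$ are always disjoint. On a circle about the origin, $\Psi_i\Phi_j$ is a constant times $J_{{\rm start},j}/J_{{\rm end},i}$. It therefore decays like a Gaussian of width $O(t_{ij}^{-1/2})$ in the local variable.

Suppose $\Gamma_j$ and $\Gamma'_i$ are disjoint. Then the blocks are windows whose saddle points are at most $2\sqrt\xi+o(1)$ apart in the local variable. Put the circle of the $P$-term through the saddle point of the middle of the intervening wall. At its positive real point, \eqref{eq:cubic} gives $W_b\le Ce^{-\xi t_{ij}/4}$ for $b\in\mathcal B_j$, and the same bound for $1/W_b$ with $b\in\mathcal B_i$. This is the exceptional term.

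Suppose they cross. The residue at $r=s$ cancels the part of the $P$-term between the crossing points. What remains runs from these points around the negative side of the circle through them. The product $\Psi_i\Phi_j$ is largest at the crossing points, where it is at most $L^Cp$. So this term has size at most $L^Cp\,t_{ij}^{-1/2}$.

For different corners, say $e$ is in the $z$-corner and $e'$ in the $x$-corner; the other cases are symmetric. We need $F^\kappa_\nu$ with $\kappa\ne3$ and $\nu\ne1$. The arcs $I(v)$ contain $p_1$ and $-p_3$, while the relevant points $\gamma$ are next to $-p_1$ or $p_3$. So the $G$ terms vanish. What is left is a double integral of $\psi_e(w)\psi_{e'}(w')$ against $(w-w')/(w+w')$, which has the form needed for \eqref{eq:det}.

Move each variable to the contour of its own block. We close and perturb the far parts so that they avoid the points $\pm p_\kappa$ and meet $w=-w'$ transversally. The kernel is bounded when both variables are in near parts. So the double integral has size at most $L^Cp/\omega+e^{-cn}$.

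The deformation also leaves a residue, on arcs where $w$ and $-w$ lie in the regions bounded by the respective contours. There $|\cE_{\be_3}(w)|\le1+o(1)$ and $|\cE_{\be_1}(w)|\ge1-o(1)$. Both moduli equal $1$ only at $w=0,\infty$, which these regions avoid. So their ratio is at most $1-c$. The two blocks differ by $\frac n2(\be_3-\be_1)+o(n)$, and $E_v(s_0)=e^{o(n)}$ at the middle of an arc. By \eqref{eq:crude}, the residue has size at most $(1-c)^{n/2}e^{o(n)}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:window}]
We expand
\[\log\PP(S\text{ is short})=-\frac12\sum_{N\ge1}\frac{\Tr(\bH\bk)^N}N .\]
By \eqref{eq:trace}, the first term is $-(1+o(1))\sum\mu_i$. For a single window anywhere in the range $m\ge\delta n$, \eqref{eq:major} bounds the $N$th term by $(L^Cp)^N$. Here $p\le n^{-c}$ and $\mu\ge L^{-C}p$, which proves (a).

In (b) there are at most $n^{1/3}L^C$ windows, and $p\le n^{-1/3}L^C$. By Claim \ref{cl:couple}, the sizes in any one row of $\bk$ sum to at most
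\[\varepsilon=L^C\big(e^{-cL^{1/6}}+n^{-1/6}\big).\]
A cycle cannot consist of $P$-terms alone. They go forward along the wall in one component and backward in the other, and they never change component. So each cycle contains a term of size at most $L^Cp$. Summing over the starting window and the other $N-1$ terms bounds the $N$th term of the series by $n^{1/3}L^Cp\,\varepsilon^{N-1}$. The sum over $N\ge2$ is $O(L^C\varepsilon)=o(1)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:hook}(d)]
Let $\bk'$ be the part of $\bk$ between the two hooks, and let $\widetilde\bH=\bigoplus_i(I-\bH_i\bk_{ii})^{-1}\bH_i$. Then
\[\Big(\frac{\PP(\cH(v)\cap\cH(v'))}{\PP(\cH(v))\PP(\cH(v'))}\Big)^2=\det(I-\widetilde\bH\bk').\]
Write $\widetilde\bH_i=\bH_i+\bH_i\bk_{ii}(I-\bH_i\bk_{ii})^{-1}\bH_i$. By \eqref{eq:resolvent} and \eqref{eq:major}, each entry is at most $e^{C\sqrt L}\omega$ times a product of majorants. Put $\tau=t_{12}\ge ct$. If $\tau\ge cn^{1/10}$, Claim \ref{cl:couple} and the trace expansion show that the determinant is $1+o(1)$.

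For smaller $\tau$, split $\bk'$ as follows. On the part of the contours where both local variables are at most $\sqrt\tau$, replace $k$ and $a$ by their Taylor polynomials of degree $j$ in one variable. Call the result $\bk''$, and let it vanish elsewhere. It has rank $O(j)$.

The kernels are analytic in a disc of radius $c\tau$. Also, the crossing points are at distance at least $c\tau$ from one of the saddle points. Hence $\bk'-\bk''$ has size at most $e^{C\sqrt L}((C/\sqrt\tau)^j+e^{-\tau})$. Take $j=\lceil C'\sqrt L/\log L\rceil$ with $C'$ large. Then $\mathcal R=\widetilde\bH(\bk'-\bk'')$ has norm $o(1)$ on the space of functions bounded by multiples of the majorants, and $\det(I-\mathcal R)\to1$.

The remaining factor is $\det(I-(I-\mathcal R)^{-1}\widetilde\bH\bk'')$. The operator here has rank $O(j)$ and eigenvalues of modulus at most $e^{C\sqrt L}$. So this factor is at most $e^{Cj\sqrt L}=n^{o(1)}$.
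\end{proof}

\section{Speculation on the inner radius}

Theorem \ref{thm:main} does not give a limit law for $R^-$. We expect that $(n/2-R^-)^3/(3n)$ also converges to a Gumbel law after centering. If so, part (ii) is within a factor $\log\log n$ of the true scale of fluctuation. The missing ingredient is an analogue of Lemma \ref{lem:window}(a) for inward excursions. These compress many paths at once and are not described by a single walk.

We have also treated only the uniform measure, and only one order at a time. It would be interesting to find the corresponding constants for the biased groves of \cite{PS}, and to decide whether the leading asymptotics of $R^\pm$ hold almost surely along one run of grove shuffling.

\end{document}
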